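\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Many-Body Correlation Estimates and Level Repulsion\\ for Time-Periodic On-Site Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TR}{{\rm Tr}\,}
\newcommand{\ad}{{\rm ad}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\epf}{\hfill $\Box$\medskip}

\begin{document}

\maketitle

\begin{abstract}
We prove Wegner and Minami estimates of all orders for interacting quantum systems on $n$ sites whose only randomness is an on-site potential, periodic in time and of any prescribed finite smoothness. The results cover the Ising model in a transverse field and the Anderson model for interacting fermions, in any dimension and at any density. For the Ising model, the probability that an arc $J$ contains $k$ eigenvalues of the Floquet operator is at most $(e^{Cn^2\log n}|J|)^{k^2}$. The power $k^2$ is that of the circular unitary ensemble. In particular the many-body levels repel, and with high probability the smallest spacing is only exponentially small in a power of $n$. Algebraic arguments give a doubly exponential bound. The main step is a spectral averaging theorem: local noise simulates a Haar rotation of an arbitrary subspace of the many-body Hilbert space, at a cost whose logarithm we determine up to powers of $\log n$. Time-independent disorder is not covered.
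\end{abstract}

\section{Introduction: Correlation Estimates and Many-Body Level Spacings}

Much of what is known about the energy levels of disordered systems rests on upper bounds for the probability that several levels fall in one short interval. For one electron on a lattice these bounds are well understood. Wegner \cite{We} treated one level. Minami \cite{Mi} treated two, and deduced Poisson statistics in the localized regime. Klein and Molchanov \cite{KM} used his estimate to bound level spacings from below. Bellissard, Hislop and Stolz \cite{BHS} and Graf and Vaghi \cite{GV} then extended the estimate to any number of levels and any background operator; see also \cite{CGK}. In the form given in \cite{BHS}, the result reads as follows.

\begin{theo}\label{th-bhs}
Let $H=H_0+V$ act on $\ell^2(\Lambda)$, where $\Lambda$ is finite, $H_0$ is selfadjoint, and the $V(x)$ are independent with a bounded density $\rho$. For $\Delta\subset\Lambda$ with $|\Delta|=k$, for $\Im z>0$, and for any interval $J$,
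\[
\EM\,\det\{\Im P_\Delta(H-z)^{-1}P_\Delta\}\le(\pi\|\rho\|_\infty)^k,
\qquad
\PM\{\TR E_H(J)\ge k\}\le\frac{(\pi\|\rho\|_\infty|\Lambda||J|)^k}{k!}.
\]
\end{theo}

Here $P_\Delta$ is the projection onto $\ell^2(\Delta)$ and $E_H(J)$ is the spectral projection. The proofs depend on each basis vector having a random variable of its own. Level spacing estimates become much harder as soon as the random perturbations have higher rank \cite{IM,DE}.

The extreme case is that of many particles. A system on $n$ sites has of the order of $2^n$ states but only $n$ on-site potentials, each of exponentially large rank. Two eigenvectors may have the same local densities, and then no change of potential separates their eigenvalues to first order. This is the obstacle that remains in the theory of many-body localization. Imbrie \cite{Im} assumes {\it limited level attraction},
\begin{equation}\label{lla}
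\PM\Big\{\min_{i\neq j}|E_i-E_j|<\delta\Big\}\le C^n\delta^\nu ,
\end{equation}
with $C$ and $\nu>0$ independent of $n$. The recent work of De Roeck, Hannani and Huveneers \cite{DHH} makes the same assumption. So does that of Borgnia et al.\ \cite{Bo}, apart from models with heavy-tailed disorder. Almost sure simplicity of the spectrum can be proved by showing that the discriminant does not vanish identically, as in \cite{KLW}. But the discriminant has degree of order $4^n$. It therefore gives an exponent $\nu$ of order $4^{-n}$, and says nothing until $\delta$ is doubly exponentially small. We know of no better bound, valid for all $n$, for a nonintegrable model of bounded local dimension whose random terms have finite range and regular distributions.

We obtain such a bound when the on-site potentials are random {\it periodic functions of time}. The levels are then the eigenvalues of the Floquet operator, the evolution over one period. Periodically driven chains are a standard setting both for many-body localization \cite{PPHA} and for random matrix statistics \cite{DR}. For the Ising model studied by Imbrie, on any connected graph and with couplings bounded away from zero, we prove
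\begin{equation}\label{intro-gap}
\PM\{\mbox{two Floquet levels lie within }\delta\}\le e^{Cn^2\log n}\,\delta^3
\qquad\mbox{for all }\delta>0 .
\end{equation}
This follows from a many-body version of both inequalities of Theorem \ref{th-bhs}. For interacting fermions in a random potential, the same results hold with $n^4$ in place of $n^2$. No localization is assumed, the interaction need not be small, and the random modulation may be as weak as $e^{-n}$.

We fall short of (\ref{lla}) in two respects. Our disorder depends on time, and the constant in (\ref{intro-gap}) grows faster than $C^n$. In particular, we do not prove many-body localization. What (\ref{intro-gap}) provides is an exponent independent of $n$, indeed the Wigner--Dyson exponent, which takes effect at a scale that is only exponentially small in a power of $n$.

Time dependence helps for the following reason. Pulses applied to different sites one after another produce time-ordered commutators, and commutators of polynomial length span all operators. One period has room for exponentially many independent trains of short pulses. That is enough for a union bound over all directions in the space of many-body operators. As a result, the Floquet operator behaves as though any chosen set of $k$ basis vectors carried an independent random unitary matrix. The Schur complement argument of \cite{BHS} then applies.

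\subsection{Contents of this Article}

Section \ref{sec-results} contains the models, the spectral averaging theorem (Theorem \ref{th-av}) and the correlation estimate (Theorem \ref{th-det}). The $k$-level Wegner estimate (Theorem \ref{th-weg}) is deduced there. Theorems \ref{th-av} and \ref{th-det} are proved in section \ref{sec-proof}. Section \ref{sec-app} treats level spacings and dephasing times, shows that the constant in Theorem \ref{th-av} is nearly optimal, and discusses related work. The appendix verifies our algebraic hypothesis for the two models.

\section{The Main Results}\label{sec-results}

Let $\Hh$ be a Hilbert space of dimension $N<\infty$. Let $H_0,P_1,\dots,P_m$ be selfadjoint operators on $\Hh$, with $\|P_a\|\le1$. We consider
\begin{equation}\label{model}
H(t)=H_0+\sum_{a=1}^mV_a(t)P_a,\qquad
\imath\,\partial_tU_t=H(t)U_t,\qquad U_0=1 .
\end{equation}
The Floquet operator is $U=U_1$. The potentials are independent Gaussian processes of period one,
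\begin{equation}\label{noise}
V_a(t)=\sum_{j\ge0}c_j\,g_{a,j}\,e_j(t),\qquad
c_j\ge\lambda(1+j)^{-\beta},\qquad\sum_jc_j\le\lambda^{-1}.
\end{equation}
Here $e_0=1$, $e_{2j-1}=\sqrt2\cos2\pi jt$ and $e_{2j}=\sqrt2\sin2\pi jt$. The $g_{a,j}$ are independent standard Gaussian variables, $0<\lambda\le1$, and $\beta\ge2$ is an integer. Taking $\beta$ large allows potentials with any finite number of derivatives. Static disorder may be included in $H_0$ by conditioning. Unless stated otherwise, the constants $C,C_0,C_1$ depend only on $\beta$. We write $\|A\|_2$ for the Hilbert--Schmidt norm.

Some hypothesis must exclude symmetries. A {\it word} of length $j\ge0$ is a sequence $\omega=(L_1,\dots,L_j;a)$ with letters $L_i\in\{H_0,P_1,\dots,P_m\}$ and $1\le a\le m$. Its {\it bracket} is the selfadjoint operator
\[
[\omega]=\imath[L_1,\imath[L_2,\dots,\imath[L_j,P_a]\dots]].
\]

\medskip\noindent
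{\bf Bracket condition $(\ell,\kappa)$.} {\it For every selfadjoint $A$ with $\|A\|_2=1$ there is a word $\omega$ of length at most $\ell$ such that $|\TR (A[\omega])|\ge\kappa$.}
\medskip

We assume this condition with some integer $\ell\ge1$ and some $\kappa>0$. All the parameters are collected in the single number
\begin{equation}\label{defR}
R=\max\{N,\ m,\ \|H_0\|,\ \lambda^{-1},\ \kappa^{-1},\ (2\ell)^\ell\}\ \ge2 .
\end{equation}

There are two principal examples. In both, $\Lambda$ is a set of $n\ge2$ sites, there is one potential $V_x(t)$ for each site, $0<\gamma\le1$, and all coefficients of $H_0$ have modulus at most $\gamma^{-1}$.

The first is the {\it Ising model} on $\Hh=(\CM^2)^{\otimes\Lambda}$,
\begin{equation}\label{ising}
H_0=\sum_x(h_x\sigma^3_x+\Gamma_x\sigma^1_x)+\sum_{\{x,y\}}w_{xy}\sigma_x^3\sigma_y^3,
\qquad P_x=\tfrac12(1+\sigma_x^3).
\end{equation}
We assume that $|\Gamma_x|\ge\gamma$ for all $x$, and that the pairs with $|w_{xy}|\ge\gamma$ form a connected graph on $\Lambda$. Replacing $P_x$ by $\sigma_x^3/2$ would change $U$ only by a scalar phase.

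The second is the {\it interacting Anderson model} for $p$ fermions, $1\le p<n$, on $\Hh=\ell^2(\Lambda)^{\wedge p}$:
\begin{equation}\label{fermi}
H_0=\sum_{x,y}t_{xy}a_x^*a_y+\sum_{\{x,y\}}w_{xy}P_xP_y,\qquad P_x=a_x^*a_x .
\end{equation}
The hopping matrix is selfadjoint and may contain a magnetic field and a static potential. We assume that the pairs with $|t_{xy}|\ge\gamma$ form a connected graph on $\Lambda$, and that
\begin{equation}\label{nontriv}
|w_{xu}-w_{yu}-w_{xv}+w_{yv}|\ge\gamma\qquad\mbox{for some distinct }x,y,u,v .
\end{equation}
Condition (\ref{nontriv}) prevents the interaction from reducing to a one-body potential. It holds for a nearest neighbor interaction of strength $\gamma$ on any box of $\ZM^d$ that has four sites in a row. By the Jordan--Wigner transformation, (\ref{fermi}) includes the open Heisenberg chain at fixed magnetization.

\begin{prop}\label{prop-br}
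The bracket condition holds with $\ell\le Cn$ for (\ref{ising}), and with $\ell\le Cn^2$ for (\ref{fermi}). In both cases $\kappa\ge(\gamma/n)^{C\ell}$, and $C$ is an absolute constant.
\end{prop}

The proof is in section \ref{sec-br}.

\subsection{Spectral Averaging and the Correlation Estimate}

For a subspace $\Ff\subset\Hh$, let ${\rm U}(\Ff)$ be the group of unitary operators that equal the identity on $\Ff^\perp$. Let $dW$ be its Haar probability measure.

\begin{theo}\label{th-av}
Assume (\ref{noise}) and the bracket condition, and put $K=R^{C\ell}$ with $C=C(\beta)$ large enough. For every subspace $\Ff\subset\Hh$ of dimension $k$, and every continuous function $f\ge0$ on ${\rm U}(\Hh)$,
\begin{equation}\label{av}
\EM f(U)\le K^{k^2}\sup_{U'\in{\rm U}(\Hh)}\int_{{\rm U}(\Ff)}f(U'W)\,dW .
\end{equation}
\end{theo}

Thus each of the $k^2$ real parameters of the fictitious rotation $W$ costs a factor $K$. By Proposition \ref{prop-br}, for all $\lambda\ge e^{-n}$,
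\begin{equation}\label{sizeK}
\log K\le Cn^2\log(n/\gamma)\ \mbox{ for (\ref{ising})},\qquad
\log K\le Cn^4\log(n/\gamma)\ \mbox{ for (\ref{fermi})}.
\end{equation}

Fix an orthonormal basis of $\Hh$, for instance the basis of configurations. For a set $\Delta$ of basis vectors, let $\Pi_\Delta$ be the projection onto their span. For $|z|<1$, define on this span
\[
g_\Delta(z)=\Pi_\Delta\frac{1+zU}{1-zU}\Pi_\Delta .
\]
Its real part is positive. It takes the place of the imaginary part of the resolvent in Theorem \ref{th-bhs}.

\begin{theo}\label{th-det}
Under the same hypotheses, for $|\Delta|=k$ and $|z|<1$,
\[
\EM\left(\big(\det\{\Re g_\Delta(z)\}\big)^k\right)\le K^{k^2}.
\]
\end{theo}

Theorem \ref{th-bhs} bounds the first moment of the determinant. The $k$-th moment is what produces level repulsion.

\subsection{The $k$-level Wegner Estimate}

Let $E_U(J)$ be the spectral projection of $U$ for an arc $J$ of the unit circle.

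\begin{theo}\label{th-weg}
Under the same hypotheses, for $1\le k\le N$ and every arc $J$,
\[
\PM\{\TR E_U(J)\ge k\}\le\big(3N^2K\,|J|\big)^{k^2}.
\]
\end{theo}

\pf We follow the passage from determinants to eigenvalues in \cite{BHS}. We may suppose that $0<\delta=|J|<1$. Let $e^{\imath\theta_0}$ be the midpoint of $J$, and put $z=(1-\delta)e^{-\imath\theta_0}$. For $e^{\imath\theta}\in J$,
\[
\Re\frac{1+ze^{\imath\theta}}{1-ze^{\imath\theta}}
=\frac{1-|z|^2}{|1-ze^{\imath\theta}|^2}\ge\frac{\delta}{(3\delta/2)^2}\ge\frac1{3\delta}.
\]
If $\TR E_U(J)\ge k$, the positive operator $\Re\,(1+zU)(1-zU)^{-1}$ therefore has $k$ eigenvalues of size at least $(3\delta)^{-1}$. The $k$-th elementary symmetric function of its eigenvalues is the sum of its principal minors of order $k$. Hence
\[
\sum_{|\Delta|=k}\det\{\Re g_\Delta(z)\}\ge(3\delta)^{-k}.
\]
The sum has at most $N^k$ terms, so one of them is at least $(3N\delta)^{-k}$. By Theorem \ref{th-det} and Chebyshev's inequality, this has probability at most $N^k(3N\delta)^{k^2}K^{k^2}$.
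\epf

\section{The Many-Body Correlation Estimate}\label{sec-proof}

We first reduce Theorem \ref{th-det} to Theorem \ref{th-av}. We then prove a deterministic lemma on short pulses, and use it to show that the derivative of $U$ with respect to the potentials is surjective, with a quantitative bound. An integration by parts completes the proof.

\subsection{Schur's Complement and Hua's Integral}

We use the normalization of the Poisson kernel of the matrix ball, due to Hua \cite{Hua}. If $S$ is a $k\times k$ matrix with $\|S\|<1$, then
\begin{equation}\label{hua}
\int_{{\rm U}(k)}\frac{\det(1-SS^*)^k}{|\det(1-SW)|^{2k}}\,dW=1 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{th-det}, given Theorem \ref{th-av}: }
Let $\Ff$ be the span of $\Delta$. Write an arbitrary unitary $U$ in blocks $U_{ij}$ with respect to $\Ff\oplus\Ff^\perp$. The Schur complement formula gives
\[
\Pi_\Delta(1-zU)^{-1}\Pi_\Delta=(1-S)^{-1},\qquad
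S=zU_{11}+z^2U_{12}(1-zU_{22})^{-1}U_{21}.
\]
Hence $g_\Delta(z)=2(1-S)^{-1}-1$, and
\[
\Re g_\Delta(z)=(1-S)^{-1}(1-SS^*)(1-S^*)^{-1}.
\]
The left side is positive definite, so $\|S\|<1$. Replacing $U$ by $UW$, with $W\in{\rm U}(\Ff)$, multiplies $U_{11}$ and $U_{21}$ on the right by $W$ and fixes the other two blocks. It therefore replaces $S$ by $SW$. By (\ref{hua}), the continuous function $f(U)=(\det\Re g_\Delta(z))^k$ satisfies $\int f(UW)\,dW=1$ for every $U$. Now apply (\ref{av}).
\epf

\subsection{Short Pulses}

For selfadjoint $A$, put
\begin{equation}\label{defF}
F_a(t;A)=\TR(A\,U_t^*P_aU_t).
\end{equation}
Our aim is to show that these functions cannot all be small, whatever the direction $A$.

Let $Q\ge R^{C_0}$ be an integer, where $C_0$ is large. Then $Q$ exceeds any fixed power of the quantities in (\ref{defR}), and any fixed constant. We use this without further comment. Divide $[0,1]$ into $Q^7$ {\it blocks} of length $\tau=Q^{-7}$, and divide each block into $Q^2$ {\it slots} of length $Q^{-9}$. Fix a smooth function $\varphi\ge0$ with support in $(0,1)$ and integral one. For an interval $I=[t_0,t_0+|I|]$, let $\varphi_I(t)=|I|^{-1}\varphi((t-t_0)/|I|)$.

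\begin{lemma}\label{lem-pulse}
Let $A=A^*$ with $\|A\|_2=1$. There are an integer $0\le q\le3\ell$, distinct slots $I_1,\dots,I_q\subset[0,\tau]$, indices $a,b_1,\dots,b_q$, a time $t\in[0,\tau]$ and a sign $\pm$ with the following property. Let $V_1,\dots,V_m$ be any continuous functions with $\sum_b|V_b|\le Q$ on $[0,\tau]$. If $\sum_iy_i\varphi_{I_i}P_{b_i}$ is added to $H(\cdot)$, then
\[
\pm\,\partial_{y_1}\cdots\partial_{y_q}F_a(t;A)\big|_{y=0}\ge Q^{-7\ell-2}.
\]
\end{lemma}

\pf {\it Choice of a word.} If $\omega=(L_1,\dots,L_j;a)$ has $h$ letters $H_0$ and $q=j-h$ other letters, give it the weight $\wt(\omega)=Q^{-7h-4q}$. Then
\[
\wt(\omega)\,|\TR (A[\omega])|\le\sqrt N\,(2RQ^{-7})^h(2Q^{-4})^q\le Q^{1-3j}.
\]
So the left side attains a maximum $\mu$ over all words. The bracket condition gives $\mu\ge Q^{-7\ell-1}$. A maximizing word therefore has $3j\le7\ell+2$, and so $j\le3\ell$. Write it as $\omega_{h^*}$, where for a multi-index $h=(h_0,\dots,h_q)$ we set
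\[
\omega_h=(H_0^{h_0},P_{b_1},H_0^{h_1},\dots,P_{b_q},H_0^{h_q};a).
\]
Here $H_0^{h_i}$ stands for $h_i$ repetitions of the letter $H_0$. This fixes $q$, $a$ and the $b_i$. For $x\in\RM^{q+1}$ define
\[
\Phi(x)=\sum_hd_h\frac{x^h}{h!},\qquad d_h=\mu^{-1}\,\wt(\omega_h)\,\TR (A[\omega_h]).
\]
The coefficients are real, with $|d_h|\le1$ and $|d_{h^*}|=1$. Consequently
\begin{equation}\label{derPhi}
|\partial^h\Phi(x)-d_h|\le e^{|x|_1}-1\qquad\mbox{for all }h .
\end{equation}

{\it Choice of the times.} Let $s=1/(24\ell)$. Consider the forward difference of $\Phi$ of order $h^*$ and step $s$ at the point $(s,\dots,s)$. It is a signed sum of $2^{|h^*|}$ values of $\Phi$. It also equals $s^{|h^*|}$ times an average of $\partial^{h^*}\Phi$. All the points involved have coordinates at least $s$, and satisfy $|x|_1\le(3\ell+1)s\le1/6$. By (\ref{derPhi}), the average has modulus at least $1/2$. Thus one of these points $x^*$ satisfies
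\begin{equation}\label{lowPhi}
|\Phi(x^*)|\ge\tfrac12(48\ell)^{-3\ell}\ge3/Q .
\end{equation}
Let $I_i$ be a slot containing $\tau(x_0^*+\dots+x^*_{i-1})$, and let $t=\tau|x^*|_1$. Since $s>2Q^{-2}$, these slots are disjoint, are in increasing order, and precede $t$.

Given $t_i\in I_i$, put $t_0=0$, $t_{q+1}=t$ and $x_i=(t_{i+1}-t_i)/\tau$. Then $|x-x^*|_1\le6\ell Q^{-2}$, and (\ref{derPhi}) gives
\begin{equation}\label{movePhi}
|\Phi(x)-\Phi(x^*)|\le1/Q .
\end{equation}

{\it The derivative.} The Dyson series reads
\[
U_t^*P_aU_t=\sum_{j\ge0}\int_{0<s_1<\dots<s_j<t}\imath[H(s_1),\dots,\imath[H(s_j),P_a]\dots]\,ds .
\]
Differentiating term by term gives
\[
\partial_{y_1}\cdots\partial_{y_q}F_a(t;A)\big|_{y=0}
=\int G(t_1,\dots,t_q)\prod_i\varphi_{I_i}(t_i)\,dt_i .
\]
The kernel $G$ is obtained from the Dyson series by inserting the letters $P_{b_i}$ at the times $t_i$, and taking the trace against $A$. In it, expand each remaining factor as $H(s_i)=H_0+\sum_bV_b(s_i)P_b$.

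The terms in which all these factors are $H_0$ add up to
\[
\sum_h\TR (A[\omega_h])\,\frac{(\tau x)^h}{h!}=\mu Q^{4q}\,\Phi(x).
\]
For the other terms we use the bound $|\TR (A[\omega])|\le\mu/\wt(\omega)$, which holds for every word. The inserted letters contribute $Q^{4q}$. A factor $H_0$ contributes $Q^7$, and a factor $\sum_bV_bP_b$ contributes at most $Q\cdot Q^4$. So these terms add up to at most
\[
\mu Q^{4q}\sum_j\frac{\tau^j}{j!}\big((Q^7+Q^5)^j-Q^{7j}\big)
=\mu Q^{4q}\,e\,(e^{Q^{-2}}-1)\le\mu Q^{4q}/Q .
\]
With (\ref{lowPhi}) and (\ref{movePhi}), this shows that $G$ has the sign of $\Phi(x^*)$ and that $|G|\ge\mu/Q\ge Q^{-7\ell-2}$.
\epf

The pulses in Lemma \ref{lem-pulse} depend on $A$ but not on the rest of the potential. We can therefore use the lemma afresh in every block.

We need one fact about the noise. Put $\|f\|_*^2=\sum_j\langle f,e_j\rangle^2/c_j^2$. By (\ref{noise}), a smooth periodic function satisfies $\|f\|_*\le CR(\|f\|_{L^2}+\|f^{(\beta)}\|_{L^2})$. Hence, for nonoverlapping intervals $I\subset[0,1]$ of a common length $l$,
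\begin{equation}\label{cm}
\Big\|\sum_I\xi_I\varphi_I\Big\|_*\le CR\,l^{-\beta-1/2}\Big(\sum_I\xi_I^2\Big)^{1/2}.
\end{equation}
We also set
\[
\zeta=\sum_{a,j}c_j|g_{a,j}|.
\]
Then $\sum_a\|V_a\|_\infty\le\sqrt2\,\zeta$. Since $\sum_{a,j}c_j\le R^2$, Jensen's inequality gives
\begin{equation}\label{zeta}
\EM\,e^{\zeta/R^2}\le4 .
\end{equation}

\begin{lemma}\label{lem-obs}
Let $\eta=Q^{-(27\beta+52)\ell}$. With probability at least $1-e^{-\sqrt Q}$, we have $\sum_a\|V_a\|_\infty\le Q$ and
\[
\max_a\,\sup_{0\le t\le1}|F_a(t;A)|\ge\eta\|A\|_2\qquad\mbox{for all selfadjoint }A .
\]
\end{lemma}

\pf {\it Extraction of pulses.} Let $\epsilon=Q^{-9\beta-10}$, and let $I$ range over all slots. By (\ref{cm}), the map
\[
B:(\xi_I)\longmapsto\Big(c_j^{-1}\big\langle\epsilon\textstyle\sum_I\xi_I\varphi_I,e_j\big\rangle\Big)_j
\]
is a contraction into $\ell^2$. If $g'$ and $\xi$ are independent standard Gaussian sequences, then $(1-BB^*)^{1/2}g'+B\xi$ is again standard Gaussian. So we may realize the potentials as
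\[
V_a=V_a'+\epsilon\sum_I\xi_{a,I}\,\varphi_I,
\]
where the $\xi_{a,I}$ are independent standard Gaussian variables, independent of the continuous functions $V'_a$.

Call a block {\it regular} if $|\xi_{a,I}|\ge Q^{-4}$ for all $a$ and all its slots $I$. Let $\Omega$ be the event that
\begin{itemize}
\item[(i)] $|\xi_{a,I}|\le Q$ for all $a$ and $I$;
\item[(ii)] $\sum_a\|V_a'\|_\infty\le Q-1$;
\item[(iii)] at least half of the blocks are regular.
\end{itemize}
Condition (i) fails with probability at most $2mQ^9e^{-Q^2/2}$. When it holds, $\sum_a\|V_a-V_a'\|_\infty\le1$. If (i) holds and (ii) fails, then $\sqrt2\,\zeta>Q-2$, which has probability at most $4e^{-Q/(2R^2)}$ by (\ref{zeta}). The blocks are irregular independently, each with probability at most $mQ^{-2}\le1/Q$. So (iii) fails with probability at most $(2Q^{-1/2})^{Q^7}$. Altogether $\PM(\Omega^c)\le\frac12e^{-\sqrt Q}$.

{\it A fixed direction.} The event $\Omega$ depends only on $V'$ and on the moduli $|\xi_{a,I}|$. Condition on these, and suppose that $\Omega$ holds. The signs of the $\xi_{a,I}$ remain independent and uniform. Fix $A$ with $\|A\|_2=1$, and reveal the signs block by block.

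At the start $t_0$ of a regular block, the operator $A'=U_{t_0}AU_{t_0}^*$ is known, and $\|A'\|_2=1$. The function $F_a(t_0+\cdot\,;A)$ is the function (\ref{defF}) for $A'$ and the evolution started at $t_0$. Apply Lemma \ref{lem-pulse} to $A'$. Reveal all signs in the block except those of the $q$ selected variables $\xi_{b_i,I_i}$.

Let $r_i=\epsilon|\xi_{b_i,I_i}|\ge Q^{-9\beta-14}$. Regard $F_a(t_0+t;A)$ as a function of the $q$ pulse amplitudes on the box $\prod_i[-r_i,r_i]$. Throughout this box $\sum_b|V_b|\le Q$, so Lemma \ref{lem-pulse} applies at each of its points. The alternating sum of the function over the $2^q$ vertices is the integral of its mixed derivative. Hence, at one vertex at least,
\[
|F_a(t_0+t;A)|\ge r_1\cdots r_q\,Q^{-7\ell-2}\ge2\eta .
\]
The remaining signs select this vertex with probability $2^{-q}\ge2^{-3\ell}$. The conditional probability that $\max_a\sup_t|F_a(t;A)|<2\eta$ is therefore at most
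\[
(1-2^{-3\ell})^{Q^7/2}\le e^{-Q^6}.
\]

{\it All directions.} We have $|F_a(t;A)-F_a(t;\tilde A)|\le R\|A-\tilde A\|_2$. The unit sphere of the selfadjoint operators has an $(\eta/R)$-net with at most $(3R/\eta)^{N^2}\le e^Q$ elements. A union bound over this net completes the proof.
\epf

\subsection{The Covariance Operator}

Write $\alpha=(a,j)$, $c_\alpha=c_j$ and $\partial_\alpha=\partial/\partial g_\alpha$. Duhamel's formula gives
\begin{equation}\label{defT}
\partial_\alpha U=-\imath\,UT_\alpha,\qquad T_\alpha=c_j\int_0^1e_j(t)\,U_t^*P_aU_t\,dt .
\end{equation}
On the real Hilbert space of selfadjoint operators, define the Malliavin covariance $M$ by $MA=\sum_\alpha\TR(T_\alpha A)\,T_\alpha$.

\begin{lemma}\label{lem-mal}
The operator $M$ is almost surely invertible, and $Y=1+\|M^{-1}\|$ satisfies
\[
(\EM\,Y^r)^{1/r}\le(rR)^{C\ell}\qquad\mbox{for all }r\ge1 .
\]
\end{lemma}

\pf Work on the event of Lemma \ref{lem-obs}, and let $\|A\|_2=1$. Some $F=F_a(\cdot\,;A)$ reaches modulus $\eta$, and $|F'|\le2\sqrt N(R+Q)\le Q^2$. So $F$ has a constant sign and modulus at least $\eta/2$ on an interval $I\subset[0,1]$ of length $\eta/(2Q^2)$. By Parseval's identity and the Schwarz inequality,
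\[
\frac\eta2\le|\langle F,\varphi_I\rangle|
\le\|\varphi_I\|_*\Big(\sum_jc_j^2\langle F,e_j\rangle^2\Big)^{1/2}
\le\|\varphi_I\|_*\big(\TR (A\,MA)\big)^{1/2}.
\]
With (\ref{cm}), this gives $M\ge Q^{-C\ell}$. Thus
\[
\PM\{Y>Q^{C_1\ell}\}\le e^{-\sqrt Q}\qquad\mbox{for all integers }Q\ge R^{C_0}.
\]
So $Y^{1/(2C_1\ell)}$ has an exponential tail beyond $R^{C_0}$, and its $L^s$ norm is at most $C(R^{C_0}+s)$ for $s\ge1$. Take $s=2C_1\ell r$ and use $\ell\le R$.
\epf

For selfadjoint $X$ and smooth $f$ on ${\rm U}(\Hh)$, put $(\nabla_Xf)(U)=\frac d{ds}f(Ue^{-\imath sX})|_{s=0}$.

\begin{lemma}\label{lem-ibp}
Let $\Theta=11R^{14}Y^2(1+\zeta)$. If $f$ is smooth, $r\le N^2$ and $\|X_i\|_2\le1$, then
\[
\big|\EM\,(\nabla_{X_1}\cdots\nabla_{X_r}f)(U)\big|\le\EM\big(\Theta^r|f(U)|\big).
\]
\end{lemma}

\pf For a function $\Psi$ of the Gaussian variables, define pointwise
\[
|\Psi|_j=\sup_{\alpha_1,\dots,\alpha_j}
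\frac{\|\partial_{\alpha_1}\cdots\partial_{\alpha_j}\Psi\|}{c_{\alpha_1}\cdots c_{\alpha_j}}.
\]
These seminorms obey the Leibniz inequality. We use them only for $j\le N^2\le R^2$.

A derivative of $U$ of order $j$ is a time-ordered integral over $[0,1]^j$ of unitaries and $j$ factors $c_je_jP_a$. Since $\|e_j\|_{L^1}\le1$, we get $|U|_j\le1$ in the operator norm. Then $T_\alpha=\imath U^*\partial_\alpha U$ satisfies $|T_\alpha|_j\le c_\alpha\sqrt N\,2^j$ in the Hilbert--Schmidt norm. As $\sum c_\alpha^2\le R^4$, it follows that $|M|_j\le R^54^j$.

Let $\varepsilon>0$ and $M_\varepsilon=M+\varepsilon$. Differentiating $M_\varepsilon M_\varepsilon^{-1}=1$ gives, for $j\ge1$,
\[
|M_\varepsilon^{-1}|_j\le Y\sum_{i=1}^j\binom jiR^54^i\,|M_\varepsilon^{-1}|_{j-i}.
\]
By induction, $|M_\varepsilon^{-1}|_j\le Y(8R^7Y)^j$. For $\|X\|_2\le1$ put
\[
v_\alpha=\TR(T_\alpha\,M_\varepsilon^{-1}X),\qquad
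\Dd_X\Psi=\sum_\alpha\big(g_\alpha v_\alpha\Psi-\partial_\alpha(v_\alpha\Psi)\big).
\]
Then $|v_\alpha|_j\le c_\alpha RYb^j$, where $b=10R^7Y$.

We claim that $\Psi_i=\Dd_{X_i}\cdots\Dd_{X_1}1$ satisfies
\begin{equation}\label{psi}
|\Psi_i|_j\le\Theta^i(ib)^j\qquad\mbox{for }i+j\le r .
\end{equation}
This is clear for $\Psi_0=1$, with $0^0=1$. Suppose that it holds for $i$, and put $b'=(i+1)b\le R^2b$. Then $|v_\alpha\Psi_i|_j\le c_\alpha RY\Theta^i(b')^j$. For $i+1+j\le r$ this gives
\[
|\Psi_{i+1}|_j\le RY\Theta^i\Big(\zeta\,(b')^j+j\,(b')^{j-1}+R^4(b')^{j+1}\Big)\le\Theta^{i+1}(b')^j .
\]
The middle term comes from derivatives that fall on $g_\alpha$. This proves (\ref{psi}).

The same bounds hold with $Y$ replaced by the constant $1+1/\varepsilon$. Hence we may integrate by parts in each $g_\alpha$, and the sums over $\alpha$ converge absolutely. For smooth $\phi$, (\ref{defT}) gives $\partial_\alpha\phi(U)=(\nabla_{T_\alpha}\phi)(U)$. Also $\sum_\alpha v_\alpha T_\alpha=X-\varepsilon M_\varepsilon^{-1}X$. Therefore
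\[
\EM\big(\Psi_i\,(\nabla_{X_{i+1}}\phi)(U)\big)=\EM\big(\Psi_{i+1}\,\phi(U)\big)+O(\varepsilon).
\]
The error is at most $\varepsilon\,\EM(\Theta^iY)$ times the supremum of the gradient of $\phi$. This expectation is finite by Lemma \ref{lem-mal}, and does not depend on $\varepsilon$. Apply the identity $r$ times, use $|\Psi_r|\le\Theta^r$, and let $\varepsilon\to0$.
\epf

\subsection{Proof of Theorem \ref{th-av}}

By uniform approximation we may assume that $f\ge0$ is smooth. Let $d=k^2$. Let $X_1,\dots,X_d$ be an orthonormal basis of the selfadjoint operators that vanish on $\Ff^\perp$. For $s\in\RM^d$ put
\[
W(s)=e^{-\imath s_1X_1}\cdots e^{-\imath s_dX_d},\qquad u(s)=\EM f(UW(s)).
\]
We have $W(s+s')=e^{-\imath s_1'\tilde X_1}\cdots e^{-\imath s_d'\tilde X_d}\,W(s)$, where the $\tilde X_i$ are unitary conjugates of the $X_i$ that depend only on $s$. Apply Lemma \ref{lem-ibp} to $f(\,\cdot\,W(s))$. For $S\subset\{1,\dots,d\}$ and $\partial_S=\prod_{i\in S}\partial/\partial s_i$, it gives
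\[
|\partial_Su(s)|\le\EM\big(\Theta^df(UW(s))\big).
\]

Let $\rho=1/(2d^2)$. A function of one variable satisfies $|u(0)|\le\int_0^\rho(\rho^{-1}|u|+|u'|)$. Using this in each variable, we obtain
\begin{equation}\label{sob}
\EM f(U)=u(0)\le(1+\rho^{-1})^d\;\EM\Big(\Theta^d\int_{[0,\rho]^d}f(UW(s))\,ds\Big).
\end{equation}

On the cube, $\|\partial W/\partial s_i+\imath X_i\|_2\le d\rho$. So the differential of $W$ is within $d^{3/2}\rho\le1/2$ of a fixed isometry, and $\|W(s)-W(s')\|_2\ge|s-s'|/2$. The volume of ${\rm U}(k)$ in the Hilbert--Schmidt metric is $(2\pi)^{k(k+1)/2}/\prod_{j<k}j!\le(2\pi)^d$. Hence
\[
\int_{[0,\rho]^d}f(UW(s))\,ds\le(4\pi)^d\int_{{\rm U}(\Ff)}f(UW)\,dW .
\]
Finally $d\le R^2$, so Lemma \ref{lem-mal}, (\ref{zeta}) and the Schwarz inequality give $\EM\,\Theta^d\le R^{C\ell d}$. Inserting these bounds in (\ref{sob}) proves (\ref{av}).
\epf

\section{Applications of the Correlation Estimate and Related Results}\label{sec-app}

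\subsection{Level Spacings, Simplicity and Dephasing}

Let ${\rm gap}(U)$ be the smallest arc distance between two eigenvalues of $U$, counted with multiplicity.

\begin{coro}\label{cor-gap}
Let $\lambda\ge e^{-n}$. Put $K_n=\exp(Cn^2\log(n/\gamma))$ for the Ising model (\ref{ising}), and $K_n=\exp(Cn^4\log(n/\gamma))$ for the interacting Anderson model (\ref{fermi}). For all $\delta>0$,
\[
\PM\{{\rm gap}(U)\le\delta\}\le K_n\,\delta^3 .
\]
In particular, the spectrum of $U$ is almost surely simple, and ${\rm gap}(U)>K_n^{-1}$ with probability at least $1-K_n^{-2}$.
\end{coro}

\pf We may take $\delta\le1$. There is a family of at most $8/\delta$ arcs of length $2\delta$ such that any two points within distance $\delta$ lie in a common arc. Apply Theorem \ref{th-weg} with $k=2$ to each arc, and use (\ref{sizeK}).
\epf

The smallest spacing bounds the time after which a finite system has reached its long-time average. For a density matrix $\varrho$, let $\bar\varrho$ be its diagonal part in the eigenbasis of $U$.

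\begin{coro}
With probability at least $1-K_n^{-2}$, for all density matrices $\varrho$ and all integers $T\ge1$,
\[
\Big\|\frac1T\sum_{t=0}^{T-1}U^t\varrho\,U^{-t}-\bar\varrho\Big\|_1\le\frac{\pi\,2^{n/2}K_n}T .
\]
\end{coro}

\pf The time average multiplies each off-diagonal entry of $\varrho$ by a factor of modulus at most $\pi/(T\,{\rm gap}(U))$. Now use $\|\varrho\|_2\le1$ and $\|\cdot\|_1\le\sqrt N\|\cdot\|_2$.
\epf

\subsection{The Size of the Constant}

For the Ising model, the power $n^2$ in (\ref{sizeK}) cannot be lowered.

\begin{prop}\label{prop-sharp}
Consider (\ref{ising}) with $\gamma$ and $\lambda$ fixed. If (\ref{av}) holds for $\Ff=\Hh$, then $\log K\ge c\,n^2/\log n$ for all large $n$, with an absolute constant $c>0$.
\end{prop}

\pf For large $n$, we have $\|H_0\|+\sum_x\|V_x\|_\infty\le n^3$ with probability at least $1/2$. Restrict to this event. Divide $[0,1]$ into $T=\lfloor\sqrt N\rfloor$ equal intervals, and put
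\[
j=\Big\lfloor\frac{\log N}{2\log(n+1)}\Big\rfloor,\qquad\epsilon=(n^3/T)^j .
\]
Since $N=2^n$, we have $\log(1/\epsilon)\ge c\,n^2/\log n$.

On each interval, the propagator is within $\epsilon$ of the sum of the Dyson terms of order less than $j$. This sum is a combination of at most $(n+1)^j\le\sqrt N$ fixed operators of norm at most one, namely products of $-\imath H_0/n^3$ and the $-\imath P_x$. Its coefficients lie in $[-1,1]$. There are at most $N$ coefficients over all the intervals. If those of two realizations agree within $\epsilon$, the Floquet operators differ by at most $3N\epsilon$ in norm.

So, with probability at least $1/2$, $U$ lies in a fixed union of at most $(3/\epsilon)^N$ balls of radius $3N\epsilon$. By Weyl's integration formula, a ball of radius $r$ has Haar measure at most $(2r)^{N^2}$. Apply (\ref{av}) to a continuous function with values in $[0,1]$ that equals one on these balls and vanishes outside their doubles. We get
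\[
\tfrac12\le K^{N^2}(3/\epsilon)^N(12N\epsilon)^{N^2},
\]
which proves the claim, with a smaller $c$.
\epf

Proposition \ref{prop-sharp} concerns the averaging inequality, not the level spacing. We expect ${\rm gap}(U)$ to be typically of size $e^{-O(n)}$. Reaching that scale would require an argument that does not control all directions in ${\rm U}(\Hh)$ at once.

\subsection{Related Methods and Open Questions}

Spectral averaging over independent phases, and estimates of Minami type, are known for one-particle unitary models; see Joye \cite{Jo} and Stoiciu \cite{St}. In those models every basis vector has its own random phase.

The bracket condition is a quantitative form of the condition of H\"ormander, and of the controllability condition of Jurdjevic and Sussmann \cite{JS}. Lemma \ref{lem-ibp} is Malliavin's integration by parts \cite{Ma}, with the constants made explicit. In a fixed dimension, smoothness of the law under a bracket condition is classical for white noise \cite{KS,No}, and is known for many other Gaussian signals \cite{CHLT}. Our concern is the dependence on the dimension. The usual induction on brackets by Norris's lemma \cite{No} loses a fixed power at each step, which would lead to a doubly exponential constant here. Lemma \ref{lem-pulse} extracts a whole bracket in one step, in the spirit of the Taylor expansions of Kusuoka and Stroock \cite{KS}, so that the loss in the exponent is linear in $\ell$. The combination of independent trials with a net in Lemma \ref{lem-obs} is a familiar device for bounding the least singular value of a random matrix \cite{RV}.

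Time dependence enters our proof twice. It orders the operators in a bracket, and causality makes successive blocks conditionally independent trials. Neither feature is available for a static potential. We do not know whether the static models (\ref{ising}) and (\ref{fermi}) have a smallest spacing of size at least $\exp(-n^C)$, and Imbrie's hypothesis (\ref{lla}) remains open.

\section{Appendix: The Bracket Condition}\label{sec-br}

We prove Proposition \ref{prop-br}. Let $B=4n/\gamma$. Say that an operator has {\it cost at most $j$} if it is a complex linear combination of iterated commutators of $H_0$ and the $P_x$ such that:
\begin{itemize}
\item each commutator, with any bracketing, has at most $j$ entries, and at least one entry is some $P_x$;
\item the moduli of the coefficients add up to at most $B^j$.
\end{itemize}
Costs add under commutators, and a commutator with $H_0$ adds one. A linear combination whose coefficients have moduli adding up to at most $B^i$ adds $i$ to the largest cost.

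By the Jacobi identity, each such commutator is a sum of at most $2^j$ brackets $[\omega]$ of length less than $j$, with coefficients of modulus one. So if $X$ has cost at most $\ell$ and $|\TR (AX)|\ge1/N$, some word of length at most $\ell$ satisfies $|\TR (A[\omega])|\ge N^{-1}(2B)^{-\ell}$. When $\|A\|_2=1$, the inequality $|\TR (AX)|\ge1/N$ holds for some matrix unit $X$. In the Ising case it also holds for some tensor product $X$ of Pauli matrices and identities, which we call a Pauli string. Since $N\le2^n$ and we may take $\ell\ge n$, it remains to bound the costs of these operators.

\medskip\noindent
{\bf The Ising model.} We have $[P_x,H_0]=\imath\Gamma_x\sigma_x^2$. Further commutators show that the three Pauli matrices at $x$ have bounded cost, and so does $1=2P_x-\sigma_x^3$. Next,
\[
[\sigma_x^1,[\sigma^1_y,H_0]]=-4w_{xy}\,\sigma_x^2\sigma_y^2 .
\]
Fix a spanning tree of pairs with $|w_{xy}|\ge\gamma$. Then every product $\sigma_x^i\sigma_y^j$ on an edge of this tree has bounded cost.

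If two Pauli strings $S$ and $S'$ anticommute, then $\frac12[S',S]=S'S$, and the same operation takes $S'S$ back to $S$. Let $S\ne1$, and let $x$ be a leaf of the tree with neighbor $y$. We remove the factor $S_x$ in at most two such operations.
\begin{itemize}
\item If $S_x\neq1$ and $S_y=1$, take $S'=\sigma_x^i\sigma_y^1$, with $\sigma^i_x$ anticommuting with $S_x$. The new string is nontrivial at both sites.
\item If $S_x\ne1$ and $S_y\ne1$, take $S'=S_x\sigma_y^j$, with $\sigma_y^j$ anticommuting with $S_y$. The new string is trivial at $x$ and nontrivial at $y$.
\end{itemize}
Now delete the leaf and repeat. After at most $2n$ operations a single Pauli matrix remains, up to a phase. Reversing the operations shows that $S$ has cost $O(n)$.

\medskip\noindent
{\bf The interacting Anderson model.} Put $E_{xy}=a_x^*a_y$, so that $E_{xx}=P_x$ and
\[
[E_{xy},E_{uv}]=\delta_{yu}E_{xv}-\delta_{vx}E_{uy}.
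\]
For $x\ne y$,
\[
(1+\ad P_x)(\ad P_x)(\ad P_y)H_0=-2t_{xy}E_{xy}.
\]
Taking commutators along paths in the hopping graph, we see that every $E_{xy}$ has cost $O(n)$.

Let $x,y,u,v$ be as in (\ref{nontriv}). After its quadratic terms are subtracted, $[H_0,E_{xy}]$ equals
\[
\sum_{z\ne x,y}(w_{xz}-w_{yz})\,P_zE_{xy}.
\]
The commutator of this operator with $E_{uv}$ is $(w_{xu}-w_{yu}-w_{xv}+w_{yv})E_{uv}E_{xy}$. So $E_{uv}E_{xy}$ has cost $O(n)$ for this quadruple.

The automorphism $\exp(\frac\pi2\ad(E_{ij}-E_{ji}))$ exchanges $a_i$ and $a_j$ up to sign. On the span of products of four creation or annihilation operators, $\ad(E_{ij}-E_{ji})$ is diagonalizable, with eigenvalues among $0,\pm\imath,\dots,\pm4\imath$. There the automorphism is a fixed polynomial of degree at most eight in $\ad(E_{ij}-E_{ji})$. At most four transpositions carry one ordered quadruple to any other. Hence $E_{uv}E_{xy}$ has cost $O(n)$ for all distinct $x,y,u,v$.

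It follows that $[E_{uv}E_{xy},E_{vu}]=(P_u-P_v)E_{xy}$ has cost $O(n)$. On the $p$-particle space, $\sum_{v\ne x,y}P_vE_{xy}=(p-1)E_{xy}$. Summing over $v$ therefore shows that $P_uE_{xy}$ has cost $O(n)$. If $G$ is $E_{uv}$ or $P_u$, then
\[
G\,(P_x-P_y)=[GE_{xy},E_{yx}]
\]
also has cost $O(n)$. Let $\Pi$ be a product of such factors on other sites. Then
\[
[G(P_x-P_y),\Pi E_{xy}]=2\,G\,\Pi E_{xy},
\]
so each additional factor adds $O(n)$ to the cost.

Let $S\neq S'$ be subsets of $\Lambda$ with $p$ elements. Write $S\setminus S'=\{x,u_1,\dots,u_r\}$ and $S'\setminus S=\{y,v_1,\dots,v_r\}$. On the $p$-particle space,
\[
|S\rangle\langle S'|=\pm\,E_{xy}\prod_{i=1}^rE_{u_iv_i}\prod_{z\in S\cap S'}P_z .
\]
Thus every off-diagonal matrix unit has cost $O(n^2)$. Their commutators give the differences $|S\rangle\langle S|-|S'\rangle\langle S'|$. Averaging these over $S'$, and using $1=p^{-1}\sum_xP_x$, gives the diagonal matrix units at cost $O(n^2)$.
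\epf

\end{document}
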